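# Time-optimal leakage-free gates for frequency-tunable superconducting qubits

Claude

*Autonomous unpublished manuscript*

We determine how fast flux control can swap two transmons while imprinting a prescribed conditional phase. For equal nonlinearities and weak coupling $g$, we give the minimum time in closed form, prove that no frequency or coupling waveform is faster, and attain it with exactly zero leakage at fixed coupling. No commensurability between coupling and nonlinearity is required. To leading order a SWAP takes $2.83/g$, compared with $3.79/g$ for an ideal iSWAP followed by an ideal CZ. All other excitation-conserving gates are reached within 3% of their minimum time, and a second waveform comes within 16% for arbitrary nonlinearities.

---

Flux pulses provide some of the fastest entangling gates for superconducting qubits, but they also couple $|11\rangle$ to the non-computational states $|20\rangle$ and $|02\rangle$. Following a proposal of Strauch *et al.* [1], Barends *et al.* [2] suppressed this leakage by making a full swap coincide with a node of the leakage oscillation. For nonlinearity $\eta$, their ideal pulse requires $g=\eta/(4\sqrt{n^2-1})$ with integer $n$, and the conditional phase is then fixed. Later work obtained arbitrary angles by concatenating two pulses [3, 4], by two-tone driving [5], or by tuning the coupling strength [6, 7]. Analytic corrections now strongly reduce the leakage of iSWAP pulses [8, 9]. To our knowledge, the shortest flux-controlled gate with both a given swap angle and a given conditional phase has not been determined.

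Here we solve this problem at weak coupling for a region of angles that contains every full swap, and solve it to within 3% elsewhere. We modulate the detuning at a frequency close to $\eta$. The carrier performs the swap while the two first sidebands take $|11\rangle$ around a closed loop. Synchronization is then set by the waveform and no longer constrains the device. The work is analytical, and complete proofs are in the Supplementary Information.

We use the model underlying Ref. [2],

$$H=\sum_{j=A,B}\Big[\omega_j(t)\,n_j-\frac{\eta_j}{2}n_j(n_j-1)\Big]+g(t)\,(b_A^\dagger b_B+b_Ab_B^\dagger), \tag{1}$$

with $|g(t)|\le g$. Let $\Delta=\omega_A-\omega_B$, $\eta=\min(\eta_A,\eta_B)>0$, and $\varepsilon=g/\eta$. In the interaction picture, the controls enter only through $u(t)=[g(t)/g]\exp(i\int^t\Delta\,dt')$:

$$H_I=g\Big[u\,|10\rangle\langle01|+\sqrt2\,ue^{-i\eta_At}|20\rangle\langle11|+\sqrt2\,u^*e^{-i\eta_Bt}|02\rangle\langle11|\Big]+\text{h.c.} \tag{2}$$

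We call a pulse *exact* if its propagator obeys

$$|\langle01|U|01\rangle|=\cos\theta,\qquad U|11\rangle=e^{-i\phi}|11\rangle, \tag{3}$$

with $0\le\theta\le\pi/2$ and $0\le\phi<2\pi$. Up to single-qubit phases, this is the leakage-free gate with swap angle $\theta$ and conditional phase $\phi$. SWAP corresponds to $(\pi/2,\pi)$.

Let $T_*(\theta,\phi)$ be the infimum of the durations of exact pulses. Our lower bounds allow any $|u|\le1$, which includes unlimited detuning, unlimited bandwidth and tunable coupling. Our constructions use only fixed coupling and a smooth $\Delta(t)$. The results therefore hold for either class of controls. Constants in $O(\cdot)$ depend only on the target gate.

The mechanism is simplest for $\eta_A=\eta_B$. Take $u(t)=w(\nu t)$, where $w(x)=\sum_n w_ne^{inx}$ has unit modulus and $\nu=\eta+\delta$. After fast terms are dropped, the swap proceeds at rate $g|w_0|$. The state $|11\rangle$ couples to the bright state proportional to $w_1|20\rangle+w_{-1}^*|02\rangle$, with detuning $\delta$ and matrix element $\sqrt2\,gw_b$, where

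$$w_b=\sqrt{|w_1|^2+|w_{-1}|^2}.$$

It returns when $\sqrt{\delta^2+8g^2w_b^2}\,T=2\pi$, with phase $\phi=\pi+\delta T/2$. The two channels thus finish together if

$$gT|w_0|=\theta,\qquad gTw_b=L\equiv\sqrt{\frac{\phi(2\pi-\phi)}{2}},\qquad \delta=\frac{2(\phi-\pi)}{T}. \tag{4}$$

Driving the channels one after the other costs $gT=\theta+L$. Driving them together can be faster, because Parseval's identity limits the sum of the *squares* of $|w_0|$ and $w_b$.

The best waveform is

$$w(x)=\frac{k'+ik\sin x}{\sqrt{1-k^2\cos^2x}},\qquad \Delta(t)=\frac{\nu kk'\cos\nu t}{1-k^2\cos^2\nu t}, \tag{5}$$

with $k'=\sqrt{1-k^2}$. In terms of the complete elliptic integrals $K(k)$ and $E(k)$,

$$w_0=\frac2\pi k'K,\qquad w_1=-w_{-1}=\frac{2}{\pi}\,\frac{E-k'^2K}{k}. \tag{6}$$

As $k$ runs from 0 to 1, $w_0$ falls and $w_1$ rises, so their ratio takes every nonnegative value once.

**Result 1.** *Let $\eta_A=\eta_B$, $\theta>0$ and $\phi(2\pi-\phi)\le4\theta^2$. This includes every $\phi$ at $\theta=\pi/2$. Then*

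$$gT_*=\tau+O(\varepsilon),\qquad \tau=\frac{\pi\theta}{2k'K},\qquad\text{where}\quad \frac{E-k'^2K}{kk'K}=\frac{\sqrt{\phi(2\pi-\phi)}}{2\theta}. \tag{7}$$

*For every sufficiently small $\varepsilon$, an exact pulse of this duration is obtained from Eq. (5), an $O(\varepsilon)$ adjustment of its target phase, and an initial correction lasting $O(1/\eta)$.*

In particular, at equal peak coupling a tunable coupler offers no leading-order speed advantage for these gates.

For SWAP, Eq. (7) gives $k/k'=2.657$ and $\tau=2.828$. This phase profile is known in optics as the optimum triplicator of Gori *et al.* [10], the most efficient grating for producing three equal beams. The gate problem requires more than that optimization. Competing pulses need not be periodic, and they may divide their weight unequally between $|20\rangle$ and $|02\rangle$. We exclude the first possibility using the isoholonomic inequality [11], and the second using a sharp bound on Fourier coefficients proved below.

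The other angles are covered by the larger family

$$w=\frac{F}{|F|},\qquad F(x)=a+\sqrt{1-d}\,\cos x+i\sqrt{1+d}\,\sin x, \tag{8}$$

with $a\ge0$ and $0\le d\le1$. It reduces to Eq. (5) at $d=1$, $a=\sqrt2k'/k$.

**Result 2.** *Let $\eta_A=\eta_B$ and $\phi(2\pi-\phi)>4\theta^2$. For sufficiently small $\varepsilon$, there is an exact pulse based on Eq. (8) whose duration is at most $1.03\,T_*$.*

Both results tolerate a small mismatch of the nonlinearities, with $\varepsilon$ replaced by $\varepsilon+|\eta_A-\eta_B|/g$. For a larger mismatch we use a waveform without negative harmonics, the Lorentzian train known from single-electron sources [12]:

$$w(x)=\frac{\beta+e^{ix}}{1+\beta e^{ix}},\qquad \Delta(t)=\frac{\nu(1-\beta^2)}{1+2\beta\cos\nu t+\beta^2},\qquad \nu=\eta_A+\delta. \tag{9}$$

It is never resonant with $|02\rangle$, whatever the value of $\eta_B$. Here $w_0=\beta$ and $w_b=1-\beta^2$, so Eq. (4) becomes a quadratic equation for $gT$.

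**Result 3.** *For arbitrary $\eta_A,\eta_B>0$, any $\theta$, any $0<\phi<2\pi$, and sufficiently small $\varepsilon$,*

$$\sqrt{\theta^2+L^2}-O(\varepsilon)\;\le\; gT_*\;\le\;\frac L2+\sqrt{\theta^2+\frac{L^2}{4}}+O(\varepsilon). \tag{10}$$

Since $\beta^2+(1-\beta^2)^2\ge3/4$, the leading terms differ by a factor of at most $2/\sqrt3<1.16$. They coincide at $\theta=0$. The customary CZ limit $\pi/(\sqrt2g)$, approached numerically in Ref. [13], therefore holds at leading order even for pulses that use both $|20\rangle$ and $|02\rangle$.

Table I compares these times with the swap-plus-CPHASE construction of Refs. [3, 4], granting each of its two pulses the shortest possible duration. The upper bound in Eq. (10) is strictly below $\theta+L$ whenever both angles are nonzero.

**Table I.** Leading-order duration $gT$ of a full swap with conditional phase $\phi$.

| $\phi$ | Two pulses, $\theta+L$ | Any nonlinearities, Eq. (9) | Optimum, Eq. (7) | Saving at optimum |
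|---|---|---|---|---|
| $\pi/3$ | 3.23 | 2.60 | 2.33 | 28% |
| $\pi/2$ | 3.49 | 2.80 | 2.56 | 27% |
| $\pi$ (SWAP) | 3.79 | 3.03 | 2.83 | 25% |

The closest earlier proposal is that of Jiang and Ansari [5], who drive both channels simultaneously and set $\phi$ by a sideband detuning, as we do. In their two-qutrit model, the roles of $w_0$ and $w_b$ are played by the Bessel products $J_1(x_1)J_0(x_2)$ and $J_0(x_1)J_1(x_2)$. By the Cauchy–Schwarz inequality these moduli sum to at most one. Their gate therefore also needs $gT\ge\theta+L$, and the savings in Table I apply to it as well.

Minimizing the duration also minimizes the relaxation error. For damping operators $b_j/\sqrt{T_1}$, the no-jump decay commutes with $H$. Any jump changes the excitation number and contributes nothing to the process fidelity. Every exact gate thus has Pauli error

$$r_P=1-\Big[\tfrac12\big(1+e^{-T/2T_1}\big)\Big]^4\simeq T/T_1. \tag{11}$$

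These results have three limitations. First, they are asymptotic in $g/\eta$, and we have not evaluated the constants in the corrections or the threshold on $\varepsilon$. At the coupling of Ref. [2], $g/2\pi=17.1$ MHz, the leading terms give 26 ns for SWAP instead of 35 ns, but $\varepsilon\approx0.08$ there and corrections may be appreciable. The ideal synchronized pulses of Ref. [2], which have $\phi\simeq2\pi\varepsilon$, are already optimal at their isolated operating points. Second, Eq. (1) omits dephasing, counter-rotating terms, coupler levels and the flux dependence of $\eta_j$, and we claim no experimental fidelity. Third, microwave drives during the interaction break excitation conservation and lie outside our bounds. With that additional resource, a SWAP can take $3\pi/(4g)$ [14].

In summary, modulation near the nonlinearity extends the synchronization of swap and leakage from discrete couplings and one conditional phase to all weak couplings and all conditional phases. For full swaps between qubits of equal nonlinearity, it does so at the speed limit of flux control.

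---

[1] F. W. Strauch *et al.*, Phys. Rev. Lett. **91**, 167005 (2003).

[2] R. Barends *et al.*, Diabatic gates for frequency-tunable superconducting qubits, Phys. Rev. Lett. **123**, 210501 (2019).

[3] B. Foxen *et al.*, Phys. Rev. Lett. **125**, 120504 (2020).

[4] C. Križan *et al.*, Quantum SWAP gate realized with CZ and iSWAP gates in a superconducting architecture, arXiv:2412.15022.

[5] Z. Jiang and M. H. Ansari, Concurrent fermionic simulation gate, arXiv:2411.19398.

[6] J. C. Hoke *et al.*, Measurement-induced entanglement and teleportation on a noisy quantum processor, arXiv:2303.04792.

[7] M.-R. Yun *et al.*, One-step implementation of nonadiabatic geometric fSim gate in superconducting circuits, arXiv:2401.02234.

[8] D. Georgiadis *et al.*, Simple analytical flux-tuned iSWAP pulses for leakage suppression, arXiv:2606.13052.

[9] L. Heunisch, M. J. Hartmann, and A. A. Clerk, Analytic leakage suppression with a single control field, arXiv:2609.20766.

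[10] F. Gori *et al.*, Analytical derivation of the optimum triplicator, Opt. Commun. **157**, 13 (1998).

[11] R. Montgomery, Commun. Math. Phys. **128**, 565 (1990); N. Hörnedal and O. Sönnerborn, Tight lower bounds on the time it takes to generate a geometric phase, arXiv:2305.12156.

[12] D. A. Ivanov, H. W. Lee, and L. S. Levitov, Phys. Rev. B **56**, 6839 (1997).

[13] C.-H. Huang and H.-S. Goan, High-fidelity and robust controlled-Z gates for superconducting transmon qubits. I, arXiv:2610.30056.

[14] J. Chen, D. Ding, W. Gong, C. Huang, and Q. Ye, One gate scheme to rule them all, arXiv:2312.05652.

[15] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

# Supplementary information

Angle brackets denote the average over a period. All decimal constants are evaluations of elementary functions or complete elliptic integrals. The proofs use two pairs of values:

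| $k^2$ | $K$ | $E$ |
|---|---|---|
| $50/57$ | 2.48185 | 1.12292 |
| $36/43$ | 2.35131 | 1.15266 |

## AVERAGING OVER THE FAST MOTION

Let $H$ and $\bar H$ have norms at most $Cg$, and suppose that $\|\int_0^t(H-\bar H)\,dt'\|\le\sigma$ for all $t\le T$. Integrating $\bar U^\dagger U-1=-i\int\bar U^\dagger(H-\bar H)U\,dt$ by parts gives the standard estimate [15]

$$\|U(T)-\bar U(T)\|\le\sigma\,(1+2CgT). \tag{S1}$$

We may assume $gT\le10$, since longer pulses satisfy all our lower bounds.

For a smooth periodic waveform, each term dropped in deriving Eq. (4) oscillates at a frequency of at least $\eta/2$ when $\varepsilon$ is small. Since $\sum|w_n|<\infty$, we have $\sigma=O(\varepsilon)$. The same holds for Eq. (9) with any $\eta_B$, because the frequencies in the $|02\rangle$ channel have magnitude $n\nu+\eta_B$ with $n\ge0$.

For an arbitrary pulse, extend $u$ by zero outside $[0,T]$. Choose a probability density $\kappa$ with $\int|t|\kappa\,dt=O(1/\eta)$, and define the convolutions

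$$c_0=\kappa*u,\qquad c_A=\kappa*(ue^{-i\eta_At}),\qquad c_B=\kappa*(ue^{i\eta_Bt}),$$

together with $c_b=(|c_A|^2+|c_B|^2)^{1/2}$. Set

$$\bar H=g\big[c_0|10\rangle\langle01|+\sqrt2\,c_A|20\rangle\langle11|+\sqrt2\,c_B^*|02\rangle\langle11|\big]+\text{h.c.} \tag{S2}$$

Translating a function bounded by one through a time $s$ changes its integral over any interval by at most $2|s|$. Hence $\sigma=O(\varepsilon)$, and $\|U-\bar U\|=O(\varepsilon)$ uniformly over all pulses, however rapidly they vary.

## LOWER BOUNDS ON THE GATE TIME

Consider any exact pulse. Under $\bar H$, the ray of $|01\rangle$ moves with Fubini–Study speed at most $g|c_0|$. Therefore

$$g\int_0^T|c_0|\,dt\ge\theta-O(\varepsilon). \tag{S3}$$

Next let $\psi(t)=\bar U^\dagger(t)|11\rangle$. Equation (S2) gives $\langle\psi|\dot\psi\rangle=0$ and $\|\dot\psi\|=\sqrt2\,gc_b$. The endpoint lies within $O(\varepsilon)$ of $e^{i\phi}|11\rangle$. Continue the curve along a shortest geodesic to the ray of $|11\rangle$, keeping $\langle\psi|\dot\psi\rangle=0$. This adds length $O(\varepsilon)$ and ends at $e^{i\phi'}|11\rangle$, where $\phi'\in[0,2\pi)$ and $\phi'=\phi+O(\varepsilon)$ modulo $2\pi$.

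The total length $S$ obeys the isoholonomic inequality $S^2\ge\phi'(2\pi-\phi')$ [11]. For completeness, parametrize the curve at constant speed on $[0,1]$ and expand it as $\psi=\sum_n\psi_ne^{i\Omega_ns}$, with $\Omega_n=\phi'+2\pi n$. The weights $\|\psi_n\|^2$ sum to one, and they give $\Omega_n$ mean zero and mean square $S^2$. Averaging $(\Omega_n-\phi')(\Omega_n-\phi'+2\pi)\ge0$ proves the inequality. Thus

$$g\int_0^Tc_b\,dt\ge L(\phi')-O(\varepsilon). \tag{S4}$$

*Arbitrary nonlinearities.* Choose $\kappa$ with Fourier transform supported in $|\omega|<\eta/2$, for example the normalized squared modulus of a band-limited Schwartz function. The three convolutions then sample disjoint parts of the spectrum of $u$, with gain at most one. By Plancherel's theorem, $\int(|c_0|^2+c_b^2)\,dt\le T$. Equations (S3) and (S4) and the Cauchy–Schwarz inequality give

$$g^2T^2\ge\theta^2+L(\phi')^2-O(\varepsilon).$$

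Since $L^2$ is Lipschitz in $\phi$, this proves the lower bound of Result 3.

*Equal nonlinearities.* Choose $\kappa$ uniform on an interval of length $2\pi/\eta$. At each time, $(c_0,c_A,c_B)$ are then the Fourier coefficients $(w_0,w_1,w_{-1})$ of some function with $|w|\le1$. For $a\ge0$ define

$$h(a)=\max_{|\lambda|^2+|\mu|^2=1}\big\langle\,|a+\lambda e^{ix}+\mu e^{-ix}|\,\big\rangle .$$

Rephase $w$ so that $w_0\ge0$, and take its inner product with the trinomial that has $(\lambda,\mu)\propto(w_1,w_{-1})$. This gives

$$a|w_0|+w_b\le h(a). \tag{S5}$$

The choices $w=1$ and $w=e^{ix}$ show that $h(a)\ge\max(a,1)$. Integrating Eq. (S5) in time and using Eqs. (S3) and (S4), we obtain

$$gT\ge\frac{a\theta+L(\phi')}{h(a)}-O(\varepsilon), \tag{S6}$$

uniformly in $a$.

## OPTIMAL DISTRIBUTION OF THE SIDEBANDS

Let $N(a,d)=\langle|F|\rangle$ for the function $F$ of Eq. (8), and set $a_0^2=0.28$. We prove that

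$$h(a)=N(a,1)\qquad\text{for all }a\ge a_0. \tag{S7}$$

*Step 1: reduction to one parameter.* We use $|z|=\frac\pi2\langle|\mathrm{Re}(e^{-i\gamma}z)|\rangle_\gamma$. The projection of a trinomial onto the direction $\gamma$ is a sinusoid in $x$. Its offset is $X=a\cos\gamma$, and its amplitude $\rho$ obeys

$$\rho^2=1+d\cos(2\gamma-\arg\lambda\mu),\qquad d=2|\lambda\mu|.$$

Averaging over $x$ shows that the mean modulus of the trinomial is $\langle M\rangle_\gamma$, where

$$M=\sqrt{\rho^2-X^2}+X\arcsin(X/\rho)\qquad(|X|\le\rho),$$

and $M=\frac\pi2|X|$ otherwise. Equivalently,

$$M=\frac\pi2|X|+\int_0^\infty \mathbf 1[\rho>r]\,\sqrt{(1-X^2/r^2)_+}\;dr .$$

At fixed $d$, the measure of the set $\{\gamma:\rho>r\}$ is fixed. The average is largest when each such set lies where $|X|$ is smallest. This occurs for $\lambda\mu\le0$, as in Eq. (8). Hence $h(a)=\max_dN(a,d)$.

Write $y=-\cos2\gamma$ and $\alpha=a^2/2$, so that $\rho^2=1+dy$ and $X^2=\alpha(1-y)$. Then

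$$\partial_dN=\tfrac12\langle y\,G(y)\rangle,\qquad G(y)=\frac{\sqrt{[1-\alpha+(d+\alpha)y]_+}}{1+dy}, \tag{S8}$$

where $y$ has density $1/(\pi\sqrt{1-y^2})$ on $[-1,1]$.

*Step 2: $\alpha\ge1/3$.* Let $y>0$. If $G(-y)\ne0$, squaring shows that $G(y)\ge G(-y)$ is equivalent to

$$(d+\alpha)(1+d^2y^2)\ge2d(1-\alpha).$$

This holds because $\alpha(1+2d)-d\ge(1-d)/3\ge0$. Thus $\partial_dN\ge0$, and Eq. (S7) follows in this range.

*Step 3: $\partial_dN$ increases with $\alpha$ on $[0,1/3]$.* Put $z=(d+\alpha)/(1-\alpha)\le2$. Up to a positive factor, the $\alpha$ derivative of Eq. (S8) is

$$\int_{1+zy>0}\frac{-y(1-y)}{(1+dy)\sqrt{1+zy}\sqrt{1-y^2}}\;\mathrm{d}y .$$

The negative contribution, from $y>0$, has magnitude at most

$$\int_0^1\frac{y(1-y)}{\sqrt{1-y^2}}\,\mathrm{d}y=1-\frac\pi4.$$

The positive contribution, from $y<0$, is at least

$$\int_0^{\min(1,1/z)}\frac{s\,\mathrm{d}s}{\sqrt{1-zs}}\ge\min\Big(\frac12,\frac4{3z^2}\Big)\ge\frac13>1-\frac\pi4 .$$

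Consequently $N(a,1)-N(a,d)$ is nondecreasing in $a$ in this range. It remains to prove Eq. (S7) at $a=a_0$, where

$$N(a_0,1)=\tfrac2\pi\sqrt{2.28}\;E\big|_{k^2=50/57}=1.07944. \tag{S9}$$

*Step 4: $a=a_0$ and $0.72\le d\le1$.* Here $1-d\le a^2$. Substituting $\xi=X/\rho$ in Eq. (S8) gives

$$\partial_dN=\frac a\pi\int_0^1(a^2-2\xi^2)\sqrt{1-\xi^2}\;W_d(\xi)\,\mathrm{d}\xi,$$

$$W_d=[a^2-(1-d)\xi^2]^{-1/2}\,[a^2+2d\xi^2]^{-3/2}.$$

The integrand changes sign once, from positive to negative. Moreover,

$$\partial_d\ln W_d=-\frac{\xi^2}{2[a^2-(1-d)\xi^2]}-\frac{3\xi^2}{a^2+2d\xi^2}$$

decreases with $\xi$. Raising $d$ therefore shifts relative weight toward the positive part, so a positive $\partial_dN$ stays positive. At $d=0.72$ the integral is elementary:

$$\pi\,\partial_dN=\frac{1+1/d}{\sqrt{1+d}}-\frac{2\,\mathrm{arsinh}(\sqrt{2d}/a)}{(2d)^{3/2}}=1.8215-1.8025>0 .$$

Thus $N(a_0,d)$ increases on $[0.72,1]$.

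*Step 5: $a=a_0$ and $0\le d\le0.72$.* Now $s=X^2/\rho^2\le0.28/(1-d)\le1$, and

$$M/\rho=\sqrt{1-s}+\sqrt s\arcsin\sqrt s=1+\frac s2+\frac{s^2}{24}+\dots$$

This series has positive coefficients and sums to $\pi/2$ at $s=1$. It therefore lies between $1+s/2$ and $1+s/2+0.0708\,s^2$. Define

$$D(d)=\Big\langle\frac{\cos^2\gamma}{\rho}\Big\rangle=\frac12\Big(1+\frac d4+\frac{3d^2}{16}+\dots\Big),$$

$$Q(d)=0.28\Big[\frac12+\frac{0.019824}{1-d}\Big]D(d).$$

Then

$$\langle\rho\rangle+0.14\,D\;\le\; N(a_0,d)\;\le\;\langle\rho\rangle+Q. \tag{S10}$$

The binomial series shows that $D$ and $Q$ have positive Taylor coefficients. It also shows that all nonconstant terms of $\langle\rho\rangle=1-d^2/16-\dots$ are negative. At $d=0.72$, with $k^2=36/43$,

$$\langle\rho\rangle=\frac2\pi\sqrt{1.72}\,E=0.96238,\qquad D=\frac{2(K-E)}{\pi k^2\sqrt{1.72}}=0.69498 .$$

The function $[Q(d)-Q(0)-Q'(0)d]/d^2$ is increasing, so it is bounded by its value at $0.72$, which is below $0.0448$. Also $Q(0)<0.07278$ and $Q'(0)<0.02097$. Hence

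$$N(a_0,d)\le1.07278+0.02097\,d-0.0177\,d^2<1.0791 .$$

This is smaller than Eq. (S9), which completes the proof of Eq. (S7).

*Lower bound of Result 1.* At $a=a_0$, or $k^2=50/57$, Eq. (6) gives $w_1/w_0=1.004>1$. The hypothesis of Result 1 says that the target ratio is at most one. For small $\varepsilon$, the value of $k$ belonging to $(\theta,\phi')$ therefore has $a=\sqrt2k'/k\ge a_0$. For the waveform of Eq. (5), Eq. (S7) gives

$$h(a)=\langle F^*w\rangle=aw_0+w_b .$$

With Eq. (4), Eq. (S6) becomes $gT\ge\tau(\theta,\phi')-O(\varepsilon)$. If $\phi'=0$, this bound is Eq. (S3).

Finally, $w_0$ and $(w_1/w_0)^2=k^2/4+\dots$ are analytic in $k^2$ on $[0,1)$, and the latter has positive derivative. So $\tau$ is a smooth function of $\phi(2\pi-\phi)$, and is Lipschitz in $\phi$ modulo $2\pi$. We may therefore replace $\phi'$ by $\phi$.

## EXACT CANCELLATION OF LEAKAGE

We now show that a smooth waveform satisfying Eq. (4) can be made exact at an additional time cost $O(1/\eta)$. We introduce seven real parameters $\mathbf x=(x_0,\dots,x_6)$ with $|\mathbf x|\le r$.

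*Main segment.* This starts at $t=0$ and is designed for the phase $\phi+x_0$, taken modulo $2\pi$.

- For Result 1, we take $k$, $T$ and $\delta$ from Eqs. (4) and (7). The pulse is continuous in $x_0$ even when $\phi+x_0$ crosses zero, because $k$ vanishes there. The bright state $(|20\rangle-|02\rangle)/\sqrt2$ does not depend on $k$.
- For Results 2 and 3, where $\phi\ne0$, we keep $w$ fixed and adjust $T$ and $\delta$ using the last two conditions of Eq. (4).

In both cases the duration changes by $O(|x_0|/g)$. The averaged propagator is smooth in $x_0$: it multiplies $|11\rangle$ and the bright state by $e^{\mp i(\phi+x_0)}$, fixes the dark state, and swaps through an angle $\theta+O(x_0)$.

*Correction segment.* Six slots precede the main segment. They use the six functions

$$e_j(t)=1,\quad i,\quad e^{i\eta_At},\quad ie^{i\eta_At},\quad e^{-i\eta_Bt},\quad ie^{-i\eta_Bt}.$$

Slot $j$ applies $u=e_j$ for a time $(r+x_j)/2g$, and then $u=-e_j$ for a time $(r-x_j)/2g$. Its averaged propagator is $e^{-ix_jP_j}$. The $P_j$ are the two quadratures of each of the three transitions in Eq. (2).

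*Smoothing.* We join the phases of consecutive pieces, and of the idle evolution at both ends, by a smooth partition of unity with transitions of width $1/\eta$. This keeps $|u|=1$, makes $\Delta$ smooth, and is continuous in $\mathbf x$. It alters the pulse for a total time $O(1/\eta)$, and so changes $U$ by $O(\varepsilon)$.

*Existence of an exact pulse.* Let $\Phi(\mathbf x)\in S^2\times S^5$ consist of the Bloch vector of $U|01\rangle$ and the state $U|11\rangle$. Let $\bar\Phi$ be its averaged counterpart. It is smooth and independent of $\varepsilon$ and $r$, and $\bar\Phi(0)$ satisfies Eq. (3).

The derivative of $\bar\Phi$ at zero is block triangular and invertible:

- $x_1$ and $x_2$ move the Bloch vector in its two directions.
- $x_3,\dots,x_6$ generate the two complex leakage amplitudes.
- Only $x_0$ turns the phase of $|11\rangle$ at first order.

By the inverse function theorem and Eq. (S1),

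$$\bar\Phi^{-1}(\Phi(\mathbf x))=\mathbf x+\mathbf e(\mathbf x),\qquad|\mathbf e|\le C\varepsilon,$$

where $\mathbf e$ is continuous and $C$ is independent of $r$ for small $r$. Choose $r=C\varepsilon$. The map $\mathbf x\mapsto-\mathbf e(\mathbf x)$ sends the ball $|\mathbf x|\le r$ into itself, so Brouwer's theorem gives a fixed point. There $\Phi(\mathbf x)=\bar\Phi(0)$, and the pulse is exact.

The added time is $O(r/g+1/\eta)=O(1/\eta)$. This completes the proofs of Results 1 and 3.

A mismatch of the nonlinearities perturbs $U$ by $O(|\eta_A-\eta_B|T)$. The lower bounds and the fixed-point argument use only the size and continuity of such errors. This justifies the replacement of $\varepsilon$ stated after Result 2.

## REMAINING GATE ANGLES

To prove Result 2, follow the family of Eq. (8) along three legs:

1. At $d=1$, lower $a$ from infinity to $a_0$.
2. At $a=a_0$, lower $d$ to zero.
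3. At $d=0$, lower $a$ to zero.

By dominated convergence, $(|w_0|,w_b)$ moves continuously from $(1,0)$ to $(0,1)$. It obeys

$$a|w_0|+w_b\ge\langle F^*w\rangle=N(a,d)>0 .$$

At some point it is therefore parallel to $(\theta,L)$, and Eq. (4) has a solution with $gT\le(a\theta+L)/N(a,d)$. By Eq. (S6), this exceeds the minimum by a factor of at most $h(a)/N(a,d)+O(\varepsilon)$.

On the first leg, $h/N=1$ by Eq. (S7).

On the second leg, for $d\le0.72$, the signs of the Taylor coefficients and the value at $0.72$ give $\langle\rho\rangle\ge1-0.0726\,d^2$. Equation (S10) then yields

$$N(a_0,d)\ge1-0.0726\,d^2+0.07\Big(1+\frac d4+\frac{3d^2}{16}\Big)>1.051 .$$

Step 4 extends this bound to $d\le1$. Hence $h/N<1.0795/1.051<1.028$.

On the third leg, Step 3 and Eq. (S10) give

$$h(a)-N(a,0)\le h(a_0)-N(a_0,0)<1.0795-1.07<0.01 .$$

Since $N(a,0)\ge1$, we have $h/N<1.01$.

The waveform is smooth except at the single point $(a,d)=(a_0,0.72)$, where $F$ has a zero. There we round the phase jump, and remove the resulting arbitrarily small error in $\theta$ with a short resonant segment. The construction of the preceding section then makes the pulse exact. For sufficiently small $\varepsilon$ its duration is below $1.03\,T_*$, which proves Result 2.
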